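# Existence and Dilute Limits of the Bounce with Global Charge

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the decay of a uniformly charged state of a complex scalar field with a polynomial $U(1)$ invariant potential. We prove that a classically stable state has a bounce if and only if another phase has higher pressure at the same chemical potential. A bounce of least action then exists and has a turning point. Every bounce is elongated along Euclidean time, in the sense of an exact integral identity. We then determine the least action at small charge density $\rho$ for the three kinds of transition involving the symmetric phase. When the symmetric phase decays only by forming Q-balls, there is no neutral bounce to expand around. We prove that the action in this case grows as $Q_s\ln(1/\rho)$, where $Q_s$ is the charge of the smallest stable Q-ball. No thin wall approximation is made.

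## 1. Introduction

First order phase transitions in a medium with conserved charge have recently drawn renewed attention. The simplest model is a complex scalar field with a global $U(1)$ symmetry, for which Lee [1] extended the bounce formalism [2] to nonzero charge density. He distinguished three transitions: from the symmetric to the asymmetric phase (*Case A*), the reverse (*Case B*), and the formation of Q-balls from a dilute symmetric phase (*Case C*). For the first two he found the current around a thin wall and argued qualitatively that the wall becomes an ellipsoid. In *Case B* the continuation of that ellipsoid moved faster than light. The exponent in *Case C* was left open.

The formalism has since been developed further. Levkov, Nugaev and Popescu [3] applied it, with two real Euclidean fields, to the decay of small Q-balls. Barni and Espinosa [4] solved the bounce equations of the homogeneous medium numerically, for a transition toward larger field, and gave thin wall estimates. They found an enhanced decay rate and a subluminal wall. For neutral vacua, a bounce of least action exists by the theorem of Coleman, Glaser and Martin [5]. We know of no such theorem at nonzero charge, where the equations are a coupled system without $O(4)$ symmetry.

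Here we prove that theorem, for every density at which the initial state is metastable. We also show that the least action $B$ behaves at small density as

$$
\begin{aligned}
\textit{Case A:}\quad & B=B_0-A\sqrt{\rho/m}+o(\sqrt\rho),\\
\textit{Case B:}\quad & B=B_0+\beta\rho^2/v^4+o(\rho^2),\\
\textit{Case C:}\quad & B=\big(Q_s+o(1)\big)\ln(m^3/\rho).
\end{aligned}\tag{1.1}
$$

Here $B_0$ is the neutral action, $m$ is the particle mass, and $v$ is the field in the asymmetric phase. The positive constants $A$ and $\beta$ are determined by the neutral bounce. Each line is proved by matching upper and lower bounds.

Parts of Eq. (1.1) have precedents. A correction linear in the amplitude of a condensate, and fixed by the tail of the bounce, was found for tunneling from an oscillating state by Janssen, Kleban, Mirbabayi and Norton [6]. What we add in *Case A* is the proof that this law governs the least action at fixed charge. In *Case B* we justify the expansion begun in Ref. [1]. In *Case C* our trial configuration uses the spreading Gaussian which Son, Stephanov and Yee [7] found in the decay of a droplet near threshold. To our knowledge the existence theorem, the shape identity and the law for *Case C* are new.

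In Sec. 2 we describe the model and the three cases. In Sec. 3 we derive the shape identity and prove the existence theorem. In Sec. 4 we prove Eq. (1.1), and Sec. 5 contains some remarks.

## 2. Model

With $\phi=fe^{i\theta}/\sqrt2$, the lagrangian is

$$
{\cal L}=\tfrac12(\partial f)^2+\tfrac12f^2(\partial\theta)^2-U(f),\qquad U=\tfrac12m^2f^2+W(f),\qquad W=\tfrac g4f^4+\cdots .\tag{2.1}
$$

We take $U$ to be an even polynomial of degree $d\ge6$ with positive leading coefficient. The initial state is $f=f_0>0$, $\theta=\mu t$, with $\mu>0$ and $\rho=\mu f_0^2$. Its field equation and its classical stability condition [1] are

$$
U'(f_0)=\mu^2f_0,\qquad U''(f_0)>\mu^2 .\tag{2.2}
$$

Let us introduce

$$
V(f)=U(f)-U(f_0)-\tfrac12\mu^2z\equiv{\cal V}(z),\qquad z=f^2-f_0^2 .\tag{2.3}
$$

By Eq. (2.2), the polynomial ${\cal V}$ begins with a positive multiple of $z^2$. The pressure of a homogeneous phase is $\frac12\mu^2f^2-U$. Hence $\min V<0$ exactly when some phase has higher pressure than the initial one at the same $\mu$.

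The three dilute limits are as follows.

- *Case A:* $m^2>0$, $g>0$, $\min U<0$, and $f_0\to0$.
- *Case B:* $U$ has a local minimum at $v>0$, with $U''(v)>0$, $U(v)>0$ and $U\ge U(v)$ for $f\ge v$. Here $\mu\to0$ and $f_0\to v$.
- *Case C:* $m^2>0$, $g>0$, $\omega_*^2\equiv\min(2U/f^2)$ lies strictly between $0$ and $m^2$, and $f_0\to0$.

In *Cases A, C* we have $\mu^2=m^2+gf_0^2+\cdots$, and the coefficients of ${\cal V}(z)$ differ from those of $W(\sqrt z)$ by $O(f_0^2)$. There is then a $\delta>0$, independent of $f_0$, such that $W$ increases on $[0,2\delta]$, while $V$ is nonnegative there and increases on $[f_0,2\delta]$. Throughout, $c$ and $C$ are positive constants whose values may change from line to line.

*Case C* has Q-balls [8]. A profile $F(\vec r)$ carrying charge $Q$ has the least energy

$$
E(F,Q)=k+\int d^3r\,U(F)+\frac{Q^2}{2\int d^3r\,F^2},\qquad k=\tfrac12\int d^3r\,(\nabla F)^2 .\tag{2.4}
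$$

Note that $E\ge\omega_*Q$. The threshold for stability against decay into free particles is

$$
Q_s=\inf\{Q>0:\ E(F,Q)<mQ\text{ for some }F\}.\tag{2.5}
$$

It is finite, since a large ball can have $E/Q$ close to $\omega_*$. It is also positive. The Sobolev inequality gives $E-mQ\ge k+\int W\ge k-Ck^3$, so $E<mQ$ requires $mQ>k\ge c$.

Write $E-mQ=k+p$. The change $F\to F(\vec r/\lambda)$, $Q\to\lambda^3Q$ turns this into $\lambda k+\lambda^3p$. If $p<0$, it follows that $Q(k/|p|)^{3/2}\ge Q_s$. Thus for all $F$ and $Q$,

$$
E(F,Q)-mQ\ge\big[1-(Q/Q_s)^{2/3}\big]k .\tag{2.6}
$$

## 3. Quantum Tunneling

Let $x=(\vec r,\tau)$ and $s=|x|$, and let $e$ be the unit vector along $\tau$. From now on $\partial$ is the Euclidean gradient, $\nabla$ is its spatial part, and a dot denotes $\partial_\tau$. We write $\|\cdot\|_p$ for the $L^p(\mathbb R^4)$ norm and $\|\cdot\|$ for $\|\cdot\|_2$.

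With $\theta=-i\eta$, the bounce equations are [1]

$$
\partial^2f+f(\partial\eta)^2=U'(f),\qquad \partial\cdot J=0,\qquad J=f^2\partial\eta .\tag{3.1}
$$

The tunneling exponent is the integral of $\frac12(\partial f)^2+J^2/2f^2+U$, less its background value [1,4]. At fixed total charge we may subtract $\mu(J_\tau-\rho)$ from this density. Writing $J=\mu f^2e+fw$, we obtain an expression which converges absolutely in infinite volume,

$$
S=K+P,\qquad K=\tfrac12\|\partial f\|^2,\qquad P=\tfrac12\|w\|^2+\int V(f).\tag{3.2}
$$

We call $(f,w)$ *admissible* if $f\ge0$ is bounded, $f-f_0\in H^1$, $w\in L^2$, and $\partial\cdot J=0$ as a distribution. A *bounce* is a smooth admissible solution of Eq. (3.1), other than the background, with $f>0$ and $(f,J)\to(f_0,\rho e)$ at infinity.

For any admissible pair and any $\chi$ with $\partial\chi\in L^2$, current conservation gives $\int(\mu ze+fw)\cdot\partial\chi=0$. Hence

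$$
S=\int L(f,\chi)+\tfrac12\|w-f\partial\chi\|^2,\qquad
L=\tfrac12(\partial f)^2+V-\mu z\dot\chi-\tfrac12f^2(\partial\chi)^2 .\tag{3.3}
$$

Let us first see what is true of every bounce. With $\chi=\eta-\mu\tau$ we have $w=f\partial\chi$, $S=\int L$ and $\|w\|^2=-\mu\int z\dot\chi$. The stress tensor

$$
T_{ab}=\partial_af\,\partial_bf-(\mu ze_a+f^2\partial_a\chi)\,\partial_b\chi-\delta_{ab}L
$$

is integrable and obeys $\partial_aT_{ab}=0$. Its flux is the same through almost all parallel hyperplanes, and integrability forces this flux to vanish. The diagonal components give

$$
\|\partial_if\|^2=S+\|w_i\|^2\quad(i=1,2,3),\qquad \|\dot f\|^2=S-\|\vec w\|^2 .\tag{3.4}
$$

Adding the four equations, we find

$$
K=2S=-2P .\tag{3.5}
$$

Thus $P<0$, and *no bounce exists if $V\ge0$.*

Furthermore, $\vec w$ cannot vanish identically. If it did, $\chi$ would depend only on $\tau$. Square integrability would then give $w=0$, and conservation would give $\dot f=0$, so that $f=f_0$. Therefore *every bounce satisfies*

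$$
\|\partial_if\|^2-\|\dot f\|^2=\|w_i\|^2+\|\vec w\|^2>0 .\tag{3.6}
$$

For a profile depending on $r^2/r_0^2+\tau^2/\tau_0^2$, this says $\tau_0>r_0$. The flattened ellipsoid proposed for *Case B* in Ref. [1], which was the source of the superluminal wall, is excluded.

We now assume $\min V<0$. The dilation $(f,w)\to(f,w)(x/\lambda)$ preserves admissibility and gives $S=\lambda^2K+\lambda^4P$. As in Ref. [5], we maximize over $\lambda$ and define

$$
B=\inf_{P<0}\frac{K^2}{-4P},\qquad\text{where}\qquad \frac{K^2}{-4P}=S+\frac{(2S-K)^2}{-4P}.\tag{3.7}
$$

By Eq. (3.5), every bounce has $S\ge B$. We will show that *there is a bounce with $S=B$, and that every such bounce is symmetric under a reflection of $\tau$.*

First, admissible pairs with $P<0$ exist. Take a smooth $f>0$, equal to $f_0$ outside a compact set, with $\int V<0$. Let $w_\tau=0$, and let $f\vec w$ be the Coulomb field of the source $-\mu\dot z$ on each time slice. Stretching $f$ along $\tau$ by a factor $\lambda$ multiplies $\int V$ by $\lambda$ and $\|w\|^2$ by $1/\lambda$. So $P<0$ for large $\lambda$.

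Next, for small $\delta$, the form of ${\cal V}$ and the Sobolev inequality $\|f-f_0\|_4^2\le CK$ give

$$
\tfrac12\|w\|^2+c\int\big(z^2+|z|^{d/2}\big)\le P+C\,{\rm vol}\{|f-f_0|>\delta\}\le P+CK^2 .\tag{3.8}
$$

These constants are uniform in the three dilute limits. Hence $0<B<\infty$, and all admissible pairs obey $P\ge-K^2/4B$.

A minimizing sequence for Eq. (3.7) could escape to infinity, so we first solve a confined problem. Choose $a_*$ with $V+\frac12a_*z^2\ge0$, and put $a_R=a_*s^2/(R^2+s^2)$. Among admissible pairs with $f\le R$, we minimize

$$
\begin{aligned}
\Phi_R&=\frac B2\Big[1+\Big(\frac K{2B}\Big)^4\Big]+P+\int a_Rz^2\\
&=\frac B2\Big[1-\Big(\frac K{2B}\Big)^2\Big]^2+\Big(P+\frac{K^2}{4B}\Big)+\int a_Rz^2 .
\end{aligned}\tag{3.9}
$$

The three terms in the second line are nonnegative. By Eq. (3.8), a minimizing sequence has $(f-f_0,w)$ bounded in $H^1\times L^2$. Current conservation passes to a weak limit, because $f$ converges locally in $L^2$. The density $V+a_Rz^2$ is bounded below, and is nonnegative for $s>R$. Fatou's lemma, applied to the first line, then shows that the minimum is attained.

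Inserting any fixed pair with $K=2B$ and $P$ close to $-B$, we see that $\min\Phi_R\to0$ as $R\to\infty$. The minimizers therefore have $K\to2B$ and $P\to-B$. The coefficient $(K/2B)^3$ of the variation of $K$ tends to one, and we remove it by a dilation. The minimizers then obey the first order conditions for $K+P+\int a_Rz^2$, with $R$ slightly changed in $a_R$.

We need local estimates on them which are independent of $R$. We use two standard facts about a nonnegative $H^1$ function $u$ (Ref. [9], Theorems 8.17 and 8.18). If $-\partial^2u+Cu\ge0$, the infimum of $u$ on a ball is at least a constant times its integral there. If $-\partial^2u-Cu\le0$, its supremum is at most a constant times its $L^2$ norm on a larger ball. Let $q=U'(f)/f+4a_Rz$, which is a polynomial in $f^2$ bounded below. There are four steps.

(i) Keep $J$ fixed and raise $f$ by $\epsilon\psi h(f)$. Here $\psi\ge0$ is a test function, and $h\ge0$ is decreasing and vanishes for $f\ge1$. The term $J^2/2f^2$ can only decrease, so

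$$
\int h\,(\partial f\cdot\partial\psi+qf\psi)\ge-\int h'\psi\,(\partial f)^2\ge0 .
$$

Letting $h\to1$ on $[0,1)$, we find $-\partial^2u+Cu\ge0$ for $u=\min(f,1)$. Since $\|f-f_0\|$ is bounded, $\int u\ge c$ on every ball of a fixed large radius. Thus $f\ge c$ everywhere.

(ii) Varying $J$ by conserved currents of compact support shows that $w/f$ is a gradient, so $J=f^2\partial\eta$. Lowering $f$ at fixed $J$ gives $-\partial^2f-f(\partial\eta)^2+qf\le0$.

(iii) On a given ball, subtract from $\eta$ its mean. It is then bounded in $H^1$. Testing $\partial\cdot(f^2\partial\eta)=0$ with $\zeta^2\eta|\eta|^{2p-2}$, where $\zeta$ is a cutoff and $p\ge1$, we get

$$
\big\|\zeta|\eta|^p\big\|_4\le C\,\|f\|_{L^6({\rm ball})}\,\big\||\partial\zeta|\,|\eta|^p\big\|_3 .
$$

The norm of $f$ is bounded by Eq. (3.8), because $d\ge6$. The exponent of $\eta$ rises from $3p$ to $4p$, so Moser's iteration, as in Ref. [10], bounds $\sup|\eta|$ on a smaller ball.

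(iv) Put $\phi_\pm=fe^{\pm\eta}$. Test the inequality in (ii) with $\psi e^{\pm\eta}$, test current conservation with $\pm\psi e^{\pm\eta}/f$, and add. The result is $-\partial^2\phi_\pm\le-q\phi_\pm\le C\phi_\pm$. So $\phi_\pm$ are locally bounded, and $f\le C$ everywhere.

For large $R$ the constraint $f\le R$ is therefore inactive, and $\partial^2\phi_\pm=q\phi_\pm$. Elliptic regularity bounds all derivatives of $f$ and $\eta$. On a given ball, these estimates need only upper bounds on the local norms of $w$ in $L^2$ and $f$ in $L^6$, and a lower bound on $\int\min(f,1)$. We will use them again in the dilute limits.

We now remove the confinement, following the idea [11] of showing that the limit solves the field equation. Since $P<0$, each minimizer has a point where $V(f)<0$. Move that point to the origin. A subsequence converges locally with all derivatives, and $a_R$ tends to a constant $a\ge0$. The limit is admissible and nontrivial, and has $K\le2B$. Its bounded derivatives and finite norms force it to approach the background at infinity. It is thus a bounce for the potential $U+az^2$, and Eq. (3.5) gives

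$$
K=-2P-2a\|z\|^2\le\frac{K^2}{2B}-2a\|z\|^2 .\tag{3.10}
$$

Together with $0<K\le2B$, this forces $K=2B$ and $a=0$. We have found a bounce with $S=B$.

To find its turning point we use the reflection argument of Lopes [12]. Any admissible pair with $K=2B$ and $P=-B$ minimizes $P+K^2/4B$, so steps (i)–(iv) show that it solves Eq. (3.1). It is real analytic, because $\phi_\pm$ solve an elliptic system with polynomial nonlinearity [13].

Choose the plane $\tau=0$ to divide $K$ equally. Reflect either half, with $f$ and $w_\tau$ even and $\vec w$ odd. Both new pairs are admissible and have $K=2B$. Their values of $P$ are at least $-B$ and add up to $-2B$, so both are minimizers. By analyticity they coincide with the original pair.

Thus $\dot f=0$ and $\eta$ is constant at $\tau=0$, which provides real initial data for the bubble. The vanishing flux of $T_{\tau\tau}$ says that, for almost all $\tau$,

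$$
E_{\rm kin}\equiv\tfrac12\int d^3r\,(\dot f^2+\vec w^{\,2})
=\int d^3r\,\big[\tfrac12(\nabla f)^2+\tfrac12w_\tau^2+V\big]\equiv E_{\rm pot}.\tag{3.11}
$$

At $\tau=0$ itself, we integrate the conservation law against a spatial cutoff and remove the cutoff by monotone convergence. This gives $E_{\rm pot}(0)=0$. Moreover, $V(f)<0$ somewhere on this slice. Otherwise the data there would be those of the background, and analyticity would make the bounce trivial.

The construction can also be carried out among $O(3)$ invariant pairs, by averaging test functions over rotations. The point with $V<0$ then stays a bounded distance from the $\tau$ axis, since its rotated copies would otherwise make $\|z\|$ unbounded. We obtain an $O(3)$ invariant bounce of least action in its class. All trial configurations below are $O(3)$ invariant, so Eq. (1.1) holds for this action as well.

## 4. Examples

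We now prove Eq. (1.1). At zero charge, Eq. (3.7) with $w=0$ and $\mu=0$ defines $B_0$. This infimum is attained by a solution $\varphi$ of $\partial^2\varphi=U'(\varphi)$ which approaches the false vacuum exponentially [5]. A solution which approaches the false vacuum from one side is $O(4)$ symmetric and monotone about some point [14].

We will also use a consequence of the Hölder and Sobolev–Poincaré inequalities. If $G$ vanishes on a unit cube in $D=3$ or $4$ dimensions, except on a set of volume $\epsilon\le\frac12$, then

$$
\int_{\rm cube}G^2\le C\epsilon^{2/D}\int_{\rm cube}|{\rm grad}\,G|^2 .\tag{4.1}
$$

### *Case A: decay of the symmetric phase*

For a neutral bounce $\varphi>0$ centered at the origin, define

$$
A[\varphi]=-\int W'(\varphi)\cosh m\tau\;d^4x .\tag{4.2}
$$

Inverting $-\partial^2+m^2$ shows that $\varphi\simeq A[\varphi]\,mK_1(ms)/4\pi^2s$ at large $s$, so $A[\varphi]>0$. The constant $A$ in Eq. (1.1) is the largest value of $A[\varphi]$ among the neutral bounces of least action.

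Both bounds come from one change of variables. Given $F\ge0$, let

$$
fe^{\pm\eta}=F+f_0e^{\pm\mu\tau},\qquad\text{so that}\qquad z=F^2+2f_0F\cosh\mu\tau .\tag{4.3}
$$

With $\chi=\eta-\mu\tau$ and $b_\pm=Fe^{\pm\mu\tau}$, we have $fe^{\pm\chi}=f_0+b_\mp$. Direct substitution gives

$$
L(f,\chi)=\tfrac12(\partial F)^2+\tfrac12\mu^2F^2+{\cal V}(z)+\mu f_0\,\partial_\tau(f_0\chi-f\sinh\chi).\tag{4.4}
$$

The last bracket is of second order in $b_\pm$. Its derivative integrates to zero whenever $b_\pm$ are bounded and in $H^1$.

For the upper bound, take $F=\varphi(\mu x/m)$. It obeys $(-\partial^2+\mu^2)F=\sigma$ with $|\sigma|\le CF^3$, and is comparable to $(1+s)^{-3/2}e^{-\mu s}$. Hence $b_\pm$ are bounded in $H^1$ and $L^\infty$. Since $\partial\cdot(f^2\partial\eta)=f_0\sigma\sinh\mu\tau$, a conserved current is

$$
J=f^2\partial\eta-e\,f_0\int_{-\infty}^{\tau}\sigma\sinh\mu\tau'\,d\tau' .
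$$

The integrand is odd in $\tau'$, so the added term is at most $Cf_0e^{-3\mu s/2}$. As $f\ge F$, the last term of Eq. (3.3) is $O(f_0^2)$. Expanding ${\cal V}$ in Eq. (4.4), with a remainder bounded by $Cf_0^2(b_+^2+b_-^2)$, we get

$$
S=B_0-A[\varphi]f_0+O(f_0^2).
$$

To use Eq. (3.7) we also need $K$. We have $f\partial f=F\partial F+\frac12f_0\,\partial(b_++b_-)$ and $f^2=F^2+f_0^2+f_0(b_++b_-)$. Also $|\partial F|\le CF$, and $(\partial\ln b_\pm)^2\le C(1+s\mp\tau)/(1+s)$. It follows that

$$
\big|(\partial f)^2-(\partial F)^2\big|\le C\min(F^2,f_0)+Cf_0^{3/4}\sum_\pm b_\pm^{5/4}(\partial\ln b_\pm)^2 .
$$

The first term is at most $Cf_0^{3/4}F^{1/2}$. The sum is integrable, since the radial integrand falls as $s^{-11/8}$ after the angular integration. Thus $2S-K=O(f_0^{3/4})$, and

$$
B\le B_0-A[\varphi]f_0+O(f_0^{3/2}).\tag{4.5}
$$

For the lower bound, we first show that the least action bounces converge to a neutral one as $f_0\to0$. By Eqs. (3.8) and (4.5), they have bounded $K$, $\|w\|$, $\|z\|$ and $\|z\|_{d/2}$, and ${\rm vol}\{f>\delta\}\ge c$. Applying Eq. (4.1) to $(f-\delta/2)_+$, we find a unit cube in which $\{f>\delta/2\}$ has volume at least $c$. Move it to the origin. By the local estimates of Sec. 3, a subsequence converges locally and smoothly to a solution $(\varphi,\eta)$ of Eq. (3.1). It has $\varphi>0$, $\varphi\in L^4\cap L^d$, $w\in L^2$ and $K\le2B_0$.

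This limit carries no current. To see this, put $G=(\varphi-\epsilon)_+$. Conservation of $J=m\varphi^2e+\varphi w$ gives

$$
\partial\cdot(Gw+mG^2e)=(\epsilon/\varphi)\,w\cdot\partial G .
$$

The vector field on the left is integrable, and the right side tends to zero in $L^1$ as $\epsilon\to0$. Hence $\int d^3r\,(mG^2+Gw_\tau)\to0$ on almost every slice. The Schwarz inequality then yields $m\|\varphi\|\le\|w_\tau\|$, so $\varphi$ and $\varphi\,\partial\eta$ are in $L^2$. Testing current conservation with $\zeta(x/R)\arctan\eta$ and letting $R\to\infty$, we find $\partial\eta=0$.

So $\varphi$ is a neutral bounce, and its virial identity gives $K\ge2B_0$. It therefore has least action, and $\partial f\to\partial\varphi$ strongly in $L^2$. We center $\varphi$ at the origin.

Choose $s_0$ with $\varphi(s_0)<\delta$. Now let $G=(f-\delta)_+$ for $s>s_0$ and $G=0$ otherwise, so that $\|\partial G\|\to0$. The function $\hat f=\max(f-G,f_0)$ is bounded uniformly. Dilate $f,w,G,\hat f$ by a factor $\lambda\le2$. Then define $F\ge0$ and $\hat\eta=\mu\tau+\hat\chi$ from $\hat f$ by Eq. (4.3). At fixed $f_0$, the corresponding $b_\pm$ are bounded and in $H^1$.

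Where $\hat f\ne f$, the function $\hat f$ is constant. There $\sinh\hat\eta=(f_0/\hat f)\sinh\mu\tau$ implies $|\partial\hat\eta|\le\mu$, and

$$
L(f,\hat\chi)-L(\hat f,\hat\chi)=\tfrac12(\partial f)^2+V(f)-V(\hat f)+\tfrac12(f^2-\hat f^2)\big[\mu^2-(\partial\hat\eta)^2\big].
$$

Where $f<f_0$, the last term vanishes and the rest is nonnegative. Where $G>0$, the right side is at least $\frac12(\partial G)^2-CG^4$, whose integral is nonnegative by the Sobolev inequality. Eqs. (3.3) and (4.4) now give

$$
B(2\lambda^2-\lambda^4)\ge\int\big[\tfrac12(\partial F)^2+\tfrac12\mu^2F^2+{\cal V}(F^2+2f_0F\cosh\mu\tau)\big].\tag{4.6}
$$

The same argument without $V$ gives $K[F]\le C\lambda^2$. At $\lambda=2$, local convergence gives $K[F]\ge8B_0-o(1)$. By continuity we can choose $\lambda$, bounded away from zero, with $K[F]=2B_0$. The definition of $B_0$ then gives $K[F]+\int U(F)\ge B_0$. Hence

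$$
B-B(1-\lambda^2)^2\ge B_0-Cf_0^2+\int\big[{\cal V}(F^2+2f_0F\cosh\mu\tau)-{\cal V}(F^2)\big].\tag{4.7}
$$

The last integrand is nonnegative for $s>2s_0$, where $\hat f\le\delta$, and is $O(f_0)$ on bounded sets. Since $B\le B_0$, we must have $\lambda\to1$. On any fixed ball the integrand is then $f_0W'(\varphi)\cosh m\tau+o(f_0)$.

Discarding the exterior of a large ball, and then enlarging the ball, we obtain $\liminf\,(B-B_0)/f_0\ge-A[\varphi]$. Every sequence $f_0\to0$ has a subsequence of this kind, while Eq. (4.5) holds for every neutral bounce of least action. Since $f_0\simeq\sqrt{\rho/m}$, this proves the first line of Eq. (1.1).

### *Case B: decay of the asymmetric phase*

A neutral bounce of least action has $0<\varphi\le v$. Indeed, replacing $\varphi$ by $\min(|\varphi|,v)$ would otherwise lower the ratio in Eq. (3.7), and zeros are excluded by the maximum principle. Define

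$$
\beta[\varphi]=\tfrac12\int(v^2-\varphi^2)+\min\Big\{\tfrac12\|u\|^2:\ \partial\cdot(\varphi^2e+\varphi u)=0\Big\}>0 .\tag{4.8}
$$

The minimization over $u$ is the dielectric problem of Ref. [1]. The constant $\beta$ in Eq. (1.1) is the smallest value of $\beta[\varphi]$ among these bounces.

Put $f=(f_0/v)\hat f$, where $f_0/v=1+\mu^2/U''(v)+O(\mu^4)$. Let $S_0$ be the neutral action. For $\hat f-v$ bounded in $H^1$ and $L^\infty$,

$$
S=S_0[\hat f]+\mu^2S_1[\hat f]+\tfrac12\|w\|^2+O(\mu^4),\qquad
S_1=\int\Big[\frac{(\partial\hat f)^2+\hat fU'(\hat f)}{U''(v)}+\frac{v^2-\hat f^2}{2}\Big].\tag{4.9}
$$

The terms in $S_1$ linear in $\hat f-v$ cancel, so $S_1$ is continuous in $H^1$ on this set. For $\hat f=\varphi$, the first fraction integrates to zero by the field equation.

The trial pair $\hat f=\varphi$, $w=\mu(f_0/v)u$ has $2S-K=O(\mu^2)$. Eq. (3.7) then gives $B\le B_0+\beta[\varphi]\mu^2+O(\mu^4)$.

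Conversely, the least action bounces obey the estimates of Sec. 3 uniformly as $\mu\to0$. The identity $\|w\|^2=-\mu\int z\dot\chi$ gives $\|w\|=O(\mu)$. Centered at a point where $V<0$, a subsequence converges locally to a neutral bounce $\varphi$. As before, $2B_0\le K[\varphi]\le\liminf 2B\le2B_0$. So $\varphi$ has least action, and $\partial f\to\partial\varphi$ in $L^2$.

The Sobolev inequality and the derivative bounds make the convergence uniform. Also $\int V\to-B_0$, and $V\ge c(f-f_0)^2$ outside a fixed ball, so $\hat f-\varphi\to0$ in $L^2$. Thus $S_1[\hat f]\to S_1[\varphi]$. Any weak limit of $w/\mu$ obeys the constraint in Eq. (4.8). Finally, Eq. (3.5) gives $2S_0[\hat f]-K[\hat f]=O(\mu^2)$, so that $S_0[\hat f]\ge B_0-O(\mu^4)$ by Eq. (3.7).

Eq. (4.9) now yields $B\ge B_0+\beta[\varphi]\mu^2-o(\mu^2)$. With $\mu\simeq\rho/v^2$, this proves the second line of Eq. (1.1). A small charge suppresses this transition.

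### *Case C: nucleation of Q-balls*

We set $m=1$ and $\ell=\ln(1/\rho)$. Both bounds use the heat kernel

$$
\gamma(\vec r,t)=\Big(\frac{\mu}{2\pi t}\Big)^{3/2}e^{-\mu r^2/2t},\qquad 2\mu\,\partial_t\gamma=\nabla^2\gamma .\tag{4.10}
$$

For the upper bound, choose $F$ and $Q$ with $E(F,Q)=Q$ and $Q$ arbitrarily close to $Q_s$. By rearrangement, approximation and dilation, we may take $F$ smooth, radial and of compact support. Put $\omega=Q/\int F^2$. Our trial configuration is a long cylinder of this profile, which disperses at both ends. We specify $z\ge0$ and $I=J-\rho e$, in terms of which $w=(I-\mu ze)/f$.

For $|\tau|\le\tau_1\equiv3Q\ell/4k$, take $z=F^2$ and $I=\omega F^2e$. Since $E=Q$, we have $\int d^3r\,[\frac12(\omega-1)^2F^2+W]=-k$. This region therefore adds at most $\frac32Q\ell$ to $K$, and at most $-\frac32Q\ell+o(1)$ to $P$.

For $t=|\tau|-\tau_1\ge1$, take

$$
z=Q\gamma/\mu,\qquad I_\tau=\mu z,\qquad \vec I=-\tfrac12\,{\rm sgn}(\tau)\,\nabla z .
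$$

The current is conserved, $w_\tau=0$, and $|\vec w|=|\nabla f|$. Using $f^2\ge z$ or $f^2\ge f_0^2$, we find

$$
\tfrac12\int d^3r\,(\nabla f)^2\le\min\Big(\frac{3Q}{8t},\ \frac{C}{\rho\,t^{5/2}}\Big).
$$

We switch between the two bounds at $t=\rho^{-2/3}$, and the integral over $t$ is at most $\frac14Q\ell+C$. The terms $\dot f^2$ and $V$ contribute $O(t^{-2})$ and $O(t^{-3/2})$ per slice. Each end thus adds at most $\frac14Q\ell+C$ to $K$, and the same to $P$.

For $0\le t\le1$, interpolate $z$ and $I_\tau$ between their end values with weights $\cos^2(\pi t/2)$ and $\sin^2(\pi t/2)$. Fix the radial $\vec I$ by Gauss's law. Both ends carry the charge $Q$, so $|\vec I|\le C\gamma(\vec r,1)\sin(\pi t/2)$. This region contributes at most $C$.

Altogether $K\le2Q\ell+C$ and $P\le-Q\ell+C$. By Eq. (3.7),

$$
B\le Q\ell+C .\tag{4.11}
$$

For the lower bound, consider a bounce of least action. By Eqs. (3.8) and (4.11), it has $K\le C\ell$ and $\|w\|\le C\ell$. We will show that its turning point holds a net charge of nearly $Q_s$ in a limited region, and that collecting this charge is costly. The charge density need not be positive, so we must allow for antiparticles.

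Fix a small $\epsilon>0$ and let $\rho$ be small enough. On the slice $\tau=0$, put $F=(f-\epsilon)_+$. Let $\Omega$ be the union of the unit lattice cubes in which $\{F>0\}$ has volume greater than $\epsilon$. Their number $n$ is at most $C_\epsilon\ell^{3/2}$, because

$$
\int d^3r\,(f-f_0)_+^3\le3\,\|f-f_0\|_4^2\,\|\dot f\|\le CK^{3/2}.
$$

Let $J_\pm$ be the positive and negative parts of $J_\tau$. Put $j=J_+F^2/f^2$ in $\Omega$ and $j=0$ elsewhere, and define

$$
Q=\int d^3r\,j,\qquad Q_-=\int d^3r\,J_- .
$$

Pointwise, $\frac12w_\tau^2\ge\frac12(J_+/f-\mu f)^2+\mu J_-$. In $\Omega$, the square is at least $(j/F-\mu F)^2$. Outside $\Omega$, Eq. (4.1) gives $\int F^2\le C\epsilon^{2/3}k$, where $k$ refers to this $F$. With $M=\int F^2$, the Schwarz inequality yields

$$
\tfrac12\int d^3r\,w_\tau^2\ge\frac{Q^2}{2M}+\tfrac12\mu^2M-\mu(Q-Q_-)-C\epsilon^{2/3}k .
$$

For the potential, we have $V(f)\ge W(F)$ when $f\le2\delta$, since $W$ increases strictly there and $f_0$ is small. For larger $f$ we have $V(f)\ge W(F)-C\epsilon$. The latter region has volume at most $C\int U(F)$. Therefore $E_{\rm pot}(0)=0$ implies

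$$
\mu Q'\ge(1-C\epsilon^{2/3})\,E(F,Q),\qquad Q'\equiv Q-Q_- .\tag{4.12}
$$

Since $V<0$ somewhere on the slice, $k>0$. Also $k\le-\int d^3r\,V\le Ck^3$, so $k\ge c$. The bound $E\ge\omega_*Q$ in Eq. (4.12) shows that $Q'\ge cQ$. Next, $E(F,Q')\le E(F,Q)\le(1+C\epsilon^{2/3})Q'$, which we insert in Eq. (2.6). We conclude that

$$
Q'\ge Q_s-C\epsilon^{2/3},\qquad Q\le CQ' .\tag{4.13}
$$

To bound the cost of collecting this charge, we test current conservation with the logarithm of a solution of the heat equation. This device is familiar from the theory of large deviations [15]. Let $\vec r_1,\dots,\vec r_n$ be the centers of the cubes. For $\tau\le0$, put

$$
\alpha=\tfrac12\ln(1+h/\rho),\qquad h=\frac1n\sum_{i=1}^n\gamma(\vec r-\vec r_i,t),\qquad t=t_0-\tau,\qquad t_0=\ell^{40}.
$$

At $\tau=0$ we have $0\le\alpha\le\ell/2$ everywhere, and $\alpha\ge\ell/2-C_\epsilon\ln\ell$ on $\Omega$. By Eq. (4.13),

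$$
\int d^3r\,\alpha J_\tau\Big|_{\tau=0}\ge\big(\tfrac12\ell-C_\epsilon\ln\ell\big)\big(Q_s-C\epsilon^{2/3}\big).\tag{4.14}
$$

As $\tau\to-\infty$, the same integral is at most $\frac12+o(1)$, since $J_\tau\to\rho$ uniformly and $\alpha\le h/2\rho$. The heat equation gives $\mu\dot\alpha=-\frac12\nabla^2\alpha-(\nabla\alpha)^2$. Current conservation and an integration by parts then give

$$
\frac d{d\tau}\int d^3r\,\alpha J_\tau=\int d^3r\,\Big[f(\nabla f+\vec w)\cdot\nabla\alpha-f^2(\nabla\alpha)^2+fw_\tau\dot\alpha\Big].\tag{4.15}
$$

Call a slice *dilute* if $\frac12\int d^3r\,(\nabla f)^2\le\epsilon$. On such a slice the Sobolev inequality gives $\int d^3r\,V\ge-C\epsilon^2\int d^3r\,(\nabla f)^2$. Completing the square, we see that the first two terms of Eq. (4.15) contribute at most

$$
\tfrac12\int d^3r\,\big[(\nabla f)^2+\vec w^{\,2}\big]\le(1+C\epsilon^2)(E_{\rm kin}+E_{\rm pot}).
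$$

By Eq. (3.11), $E_{\rm kin}+E_{\rm pot}$ is nonnegative on almost every slice, dilute or not. Its integral over $\tau<0$ is $B/2$. The other slices form a region $X$ whose total duration is at most $K/\epsilon\le C_\epsilon\ell$. Integrating Eq. (4.15), we get

$$
\int d^3r\,\alpha J_\tau\Big|_{\tau=0}\le\tfrac12+(1+C\epsilon^2)\frac B2+C\ell\Big(\|f\nabla\alpha\|_{L^2(X)}+\|f\dot\alpha\|_{L^2(\tau<0)}\Big).\tag{4.16}
$$

It remains to bound the last term. We split $f=f_0+(f-f_0)$. For the first part we use

$$
\rho\int d^3r\,(\nabla\alpha)^2\le\int d^3r\,\frac{(\nabla h)^2}h\le\frac Ct,\qquad
\rho\int d^3r\,\dot\alpha^2\le\int d^3r\,\frac{\dot h^2}h\le\frac C{t^2},
$$

where convexity reduces each estimate to that for a single Gaussian.

For the second part we use $\|f-f_0\|_4\le C\ell^{1/2}$ and Hölder's inequality. Each derivative of $\alpha$ is bounded by the sum of the corresponding $|\partial\gamma_i|/(\rho+\gamma_i)$. With $y=\mu r^2/2t$, a single Gaussian obeys

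$$
\frac{\gamma}{\rho+\gamma}\le\min(1,e^{\ell-y}),\qquad|\nabla\ln\gamma|\le C\sqrt{y/t},\qquad|\partial_t\ln\gamma|\le C(1+y)/t .
$$

Hence

$$
\int d^3r\,|\nabla\alpha|^4\le Cn^4\ell^{7/2}t^{-1/2},\qquad\int d^3r\,\dot\alpha^4\le Cn^4\ell^{11/2}t^{-5/2}.
$$

We integrate the spatial estimates over the duration of $X$, and the temporal ones over $t\ge t_0$. The last term of Eq. (4.16) is then at most $C_\epsilon\ell^5t_0^{-1/8}=C_\epsilon$.

Comparing Eqs. (4.14) and (4.16), and taking first $\rho\to0$ and then $\epsilon\to0$, we obtain $\liminf B/\ell\ge Q_s$. With Eq. (4.11), this proves

$$
\lim_{\rho\to0}\frac{B}{\ln(m^3/\rho)}=Q_s .\tag{4.17}
$$

## 5. Discussion

We have shown that the charged bounce exists throughout the metastable region, that a bounce of least action has a turning point, and that every bounce obeys Eq. (3.6). The identities (3.4) hold at any density and wall thickness, and can serve as checks on numerical solutions such as those of Ref. [4].

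The dilute limit differs sharply among the three cases. A small charge enhances the decay of the symmetric phase at order $\sqrt\rho$, and suppresses that of the asymmetric phase at order $\rho^2$. For the nucleation of Q-balls, the suppression factor is a power of the density,

$$
e^{-B}=(\rho/m^3)^{Q_s+o(1)} .
$$

This has the form of a law of mass action for $Q_s$ particles, the fewest that can bind without an external supply of energy. The power depends on the potential only through a static property of its Q-balls.

These are results about the classical exponent, within the Euclidean formalism of Refs. [1,4]. We have not computed the prefactor, whose dependence on $\rho$ matters in *Case A* when $Af_0$ is not large. We have not shown that the unrestricted minimizer is $O(3)$ invariant, although its action agrees with that of the invariant one to the orders in Eq. (1.1). The subleading terms in Eq. (4.17) and the late time motion of the wall in *Case B* also remain to be found.
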